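\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Cb}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Wc}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\lk}{\mathfrak l}
\newcommand{\mk}{\mathfrak m}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1][Proof.]{\medskip\noindent{\it #1}\ }
\newcommand{\qed}{~$\square$\medskip}

\title{Short star-products from traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A star-product on a graded Poisson algebra is short if the product of
elements of degrees $m$ and $n$ has no component of degree less than
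$|m-n|$. Beem, Peelaers and Rastelli conjectured that every hyperk\"ahler
cone carries an even short star-product. We prove this for all affine
quiver varieties, where the star-product is also unitary, and for the
Slodowy slices of all nilpotent elements in all semisimple Lie algebras.
The first result is a case of a theorem on Hamiltonian reductions of
cotangent type. The second follows from a general criterion, which produces
a nondegenerate twisted trace from a compact real cycle in a smooth Poisson
deformation of the cone.
\end{abstract}

\section{The short star-product conjecture}\label{sec1}

Let $\Oc=\bigoplus_{d\ge0}\Oc_d$ be a finitely generated graded Poisson
algebra with $\Oc_0=\Cb$ and a bracket of degree $-2$, and let
$X=\Spec\Oc$. We write $s$ for the involution $(-1)^d$ and $\CT$ for the
projection to $\Oc_0$. A {\it star-product} on $X$ is an associative
product with unit $1$,
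$$
a*b=\sum_{k\ge0}C_k(a,b),\qquad C_k:\Oc_m\otimes\Oc_n\to\Oc_{m+n-2k},
$$
such that $C_0(a,b)=ab$ and $C_1(a,b)-C_1(b,a)=\{a,b\}$.

\st{Definition.} The star-product is {\it short} if $C_k$ vanishes on
$\Oc_m\otimes\Oc_n$ for $k>\min(m,n)$, and {\it even} if
$C_k(a,b)=(-1)^kC_k(b,a)$. A short star-product is {\it nondegenerate} if
the form $\CT(a*b)$ is nondegenerate on every $\Oc_d$. It is {\it unitary}
if it has a graded antilinear automorphism $\rho$ with $\rho^2=s$ and
$\CT(a*\rho(a))>0$ for $a\neq0$.

\medskip

On a smooth Poisson manifold with an invariant volume form, Felder and
Shoikhet \cite{FS} constructed a star-product adapted to the given trace;
the cyclic formality conjecture behind their result was proved in
\cite{WC}. On a cone the relation is more rigid: a sufficiently
nondegenerate trace determines the star-product.

By a {\it filtered quantization} of $X$ we mean a filtered algebra
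$A=\bigcup F_d$ with $\gr A=\Oc$, whose commutator maps $F_m\otimes F_n$ to
$F_{m+n-2}$ and induces the bracket, together with a filtered involution $s$
lifting $(-1)^d$.

\st{Definition.} A {\it twisted trace} is a linear form $T$ on $A$ with
$T(ab)=T(b\,s(a))$. It is {\it nondegenerate} if the form $T(ab)$ is
nondegenerate on every $F_d$.

\medskip

The following lemma is due to Etingof and Stryker \cite{ES}, who credit the
idea to Kontsevich.

\st{Lemma.} {\it A nondegenerate twisted trace $T$ with $T(1)=1$ defines a
nondegenerate short star-product with $\CT=T$. This product is even if
$T\circ\tau=T$ for a filtered anti-automorphism $\tau$ acting on $\Oc_d$ by
$i^d$. It is unitary if $T(a\rho(a))>0$ for all $a\ne0$, where $\rho$ is a
filtered antilinear automorphism with $\rho^2=s$.}

\pf Putting $b=1$ gives $T\circ s=T$. The left and right orthogonals of
$F_{d-1}$ coincide, and $A_d=F_d\cap F_{d-1}^\perp$ maps isomorphically to
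$\Oc_d$. Transport the product of $A=\bigoplus A_d$ to $\Oc$. The involution
$s$ preserves $A_d$, so only the degrees $m+n-2k$ occur.

Let $a\in A_m$, $b\in A_n$, $c\in F_l$. If $l<m-n$, then $bc\in F_{m-1}$
and $T(abc)=0$. If $l<n-m$, then $T(abc)=T(b\cdot c\,s(a))=0$. Thus $ab$ has
no component of degree less than $|m-n|$.

The map $\tau$ preserves $A_d$ and so acts on it by $i^d$. The identity
$\tau(ab)=\tau(b)\tau(a)$ is then evenness. If the form $T(a\rho(b))$ is
positive, it is Hermitian. Hence $T\circ\rho=\overline T$, and $\rho$
preserves $A_d$.\qed

Short star-products were discovered in three-dimensional superconformal
field theory, which led Beem, Peelaers and Rastelli \cite{BPR} to the
following statement.

\st{Conjecture.} {\it Every hyperk\"ahler cone carries an even short
star-product.}

\medskip

The products arising from field theories are expected to be unitary as
well. Etingof and Stryker \cite{ES} constructed short star-products in a
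number of examples, among them quotient singularities, nilpotent cones and
minimal nilpotent orbits. Unitarity for Kleinian singularities of type A was
analysed in \cite{EKRS}, and traces for abelian gauge theories in
\cite{GHRWZ}. We treat two large families of hyperk\"ahler cones in full.

\st{Theorem 1.} {\it For every quiver, loops allowed, and every dimension
vector, the affine quiver variety carries an even unitary short
star-product.}

\medskip

Here the quiver variety is the reduced Hamiltonian reduction at level zero,
graded so that all arrows have degree $1$. Nakajima's framed affine
varieties are of this form \cite{CB1}. Examples are the Kleinian
singularities of all types and the ADHM spaces of instantons.

\st{Theorem 2.} {\it Let $e$ be a nilpotent element of a complex semisimple
Lie algebra, $S$ its Slodowy slice with the Kazhdan grading, and $\Nc$ the
nilpotent cone. Then $S\cap\Nc$ carries an even nondegenerate short
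star-product. Moreover, for every central character outside a countable
union of hypersurfaces, the corresponding quotient of the finite W-algebra
has a nondegenerate twisted trace.}

\st{Remark.} The trace used for Theorem 1 is the localization formula of
Dedushenko, Pufu and Yacoby \cite{DPY}. Its description as an average of
matrix coefficients of a Gaussian in an $L^2$-space is due to Gaiotto
\cite{Ga}. This description gives a semidefinite form, hence a star-product
on some quotient of $\Oc$. Our contribution is to determine the radical of
the form, and to show that the construction reaches every quiver variety.
Theorem 2 uses no gauge theory, and it includes the exceptional types.

\st{Remark.} We do not prove the conjecture for an arbitrary hyperk\"ahler
cone, and we do not prove unitarity in Theorem 2.

\medskip

Theorem 1 is proved in Section \ref{sec2}. In Section \ref{sec3} we give a
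general criterion for the existence of a nondegenerate trace, and apply it to
smoothable hyperk\"ahler quotients and to Slodowy slices.

\section{The trace of a Hamiltonian reduction}\label{sec2}

\subsection{}\label{ssec2.1}

Let $G$ be a connected complex reductive group with maximal compact subgroup
$K$, and let $N=\Cb^n$ be a representation on which $K$ acts unitarily. Put
$V=N\oplus N^*$, with moment map $\mu$, and let
$$
\Oc=\Cb[V]^G/(\mu)^G .
$$
Let $\mathfrak t$ be the Lie algebra of a maximal torus of $K$, and let
$w_1,\dots,w_n$ be the weights of $N$. A point of $V$ is {\it stable} if its
orbit is closed and its stabilizer is finite.

\st{Theorem.} {\it Assume that
\begin{itemize}
\item[\rm(a)] $\sum_j|w_j(\xi)|>\sum_\alpha|\alpha(\xi)|$ for all nonzero
$\xi\in i\mathfrak t$, the second sum being over all roots;
\item[\rm(b)] $\Oc$ is reduced, and the stable points of $\mu^{-1}(0)$ have
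dense image in $X$.
\end{itemize}
Then $X$ carries an even unitary short star-product.}

\subsection{}\label{ssec2.2}

Let $W$ be the Weyl algebra generated by $z_j$ and
$\partial_j=\partial/\partial z_j$, filtered by total degree, so that
$\gr W=\Cb[V]$. It acts on the Schwartz space $\Sc$ of the real vector space
underlying $N$. The adjoints in $L^2(N)$ are $z_j^*=\bar z_j$ and
$\partial_j^*=-\bar\partial_j$, and they commute with $W$. The group $G$
acts unitarily by
$$
(gv)(z)=|\det g|^{-1}v(g^{-1}z).
$$
It commutes with $a$ and $a^*$ for every $a\in W^G$.

Put $\Psi=e^{-|z|^2}$. The map $a\mapsto a\Psi$ is a $K$-equivariant
bijection from $W$ onto $\Cb[z,\bar z]\Psi$, which is dense in $\Sc$. Define
an antilinear automorphism of $W$ by $\rho(z_j)=-\partial_j$,
$\rho(\partial_j)=z_j$. Then $\rho^2=s$, and
\begin{equation}\label{eq1}
a^*\Psi=\rho(a)\Psi\qquad(a\in W).
\end{equation}
Indeed, (\ref{eq1}) holds for the generators, and it passes to products
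because the adjoints commute with $W$. By (\ref{eq1}), $\rho$ is
$K$-equivariant, so it preserves $W^K=W^G$.

\st{Lemma.} {\it The integral
$$
Q(u,v)=\int_G\langle gu,v\rangle\,dg
$$
converges absolutely. It defines a continuous positive semidefinite
Hermitian form on $\Sc$.}

\pf Write $g=k_1e^\xi k_2$ with $k_1,k_2\in K$ and $\xi\in i\mathfrak t$,
and put $\varphi(g)=\prod_je^{-|w_j(\xi)|}$. In these coordinates the Haar
density is a multiple of $\prod_{\alpha>0}\sinh^2\alpha(\xi)$, which is at
most $\prod_\alpha e^{|\alpha(\xi)|}$. By (a), $\varphi\in L^1(G)$.

Bound $|u|$ and $|v|$ by multiples of the $K$-invariant function
$(1+|z|)^{-3n}$. In unitary coordinates diagonalizing $\xi$, this function
is at most $\prod_j(1+|z_j|)^{-3}$. Since
$$
e^{-w}\int_\Cb(1+e^{-w}|z|)^{-3}(1+|z|)^{-3}\,d^2z\le Ce^{-|w|},
$$
we get $\int_N|gu|\,|v|\le C_{u,v}\,\varphi(g)$, where $C_{u,v}$ is a
product of Schwartz seminorms. This proves convergence and continuity. The
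form is Hermitian because $G$ is unimodular.

It also follows that $Pv(z)=\int_G(gv)(z)\,dg$ converges absolutely on an
invariant set of full measure, and $gPv=Pv$. The positive function
$\chi=\Psi/P\Psi$ satisfies
$$
\int_G\chi(g^{-1}z)\,dg=\int_G\frac{(g\Psi)(z)}{(gP\Psi)(z)}\,dg=1 .
$$
Inserting this identity into $Q(v,v)=\int_NPv\cdot\bar v$, we obtain
$$
Q(v,v)=\int_G\int_N g(\chi Pv)\cdot\bar v\;dg=\int_N\chi\,|Pv|^2\ge0 .
$$
The same computation with $|v|$ in place of $v$ justifies the use of
Fubini's theorem.\qed

For $a\in W^G$ we set $T(a)=Q(a\Psi,\Psi)$. Note that $T(1)>0$. From
(\ref{eq1}) and $Q(au,v)=Q(u,a^*v)$ we obtain, for $a,b\in W^G$,
\begin{equation}\label{eq2}
Q(a\Psi,b\Psi)=T(a\rho(b)),\qquad
T(ab)=Q(b\Psi,\rho(a)\Psi)=T(b\,s(a)).
\end{equation}
Let $I=\{a\in W^G\mid T(a\rho(a))=0\}$. By the Cauchy--Schwarz inequality,
$I$ is the radical of the form $T(ab)$. Hence it is a two-sided ideal. It is
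stable under $\rho$, since $T\circ\rho=\overline T$.

Let $\tau$ be the anti-automorphism of $W$ that multiplies $z_j$ and
$\partial_j$ by $i$. We claim that $T\circ\tau=T$. The map $\tau$ is the
composite of two maps. The first is conjugation by the unitary operator
$v(z)\mapsto v(iz)$, which commutes with $G$ and fixes $\Psi$. The second is
the transposition $a\mapsto a^t$ for the pairing $\int_Nuv$. This pairing is
$G$-invariant, so for $a\in W^G$
$$
\int_N(ga^t\Psi)\,\Psi=\int_N(g\Psi)(a\Psi)=\int_N(g^{-1}a\Psi)\,\Psi .
$$
Integration over $G$ proves the claim. In particular $\tau(I)=I$.

By the lemma of Section \ref{sec1}, applied to $A=W^G/I$ and $T/T(1)$,
Theorem \ref{ssec2.1} is reduced to the equality
\begin{equation}\label{eq3}
\gr I=(\mu)^G .
\end{equation}

One inclusion is easy. Let $\hat\mu_\xi\in W$ be the symmetrized
quantization of the component $\mu_\xi$, for $\xi\in\g$. The real
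one-parameter subgroup $e^{t\xi}$ acts on $\Sc$ with generator
$\pm(\hat\mu_\xi-\hat\mu_\xi^*)$. Using both $\xi$ and $i\xi$, the
invariance of $Q$ gives $Q(\hat\mu_\xi u,v)=0$ for all $u,v\in\Sc$. Hence
$(\sum_\xi\hat\mu_\xi W)^G\subset I$. As $G$ is reductive, every homogeneous
element of $(\mu)^G$ is the symbol of an element of this space. So
$(\mu)^G\subset\gr I$.

\subsection{}\label{ssec2.3}

The opposite inclusion is detected by coherent states far from the origin.
For $y=(q,p)\in N\oplus N^*$, put $X_y=\sum_j(p_jz_j-q_j\partial_j)$ and
$E_y=\exp(X_y-X_y^*)$. The $E_y$ are the unitary Weyl operators. With
$\omega(y,y')=[X_y,X_{y'}]$, a $G$-invariant complex symplectic form, they
satisfy
$$
E_yE_{y'}=e^{i\,{\rm Im}\,\omega(y,y')}E_{y+y'},\qquad gE_yg^{-1}=E_{gy}.
$$
Moreover $E_y^{-1}z_jE_y=z_j+q_j$ and
$E_y^{-1}\partial_jE_y=\partial_j+p_j$. Put $m=\dim_\Rb G$.

\st{Key-lemma.} {\it Let $a\in F_dW^G$ have symbol $f\in\Cb[V]_d$. Let
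$x\in\mu^{-1}(0)$ be a stable point of minimal norm on its orbit. Then
$$
\lim_{t\to+\infty}t^{m-d}\,Q(aE_{tx}\Psi,E_{tx}\Psi)=c\,f(x)
\qquad\text{with }c>0 .
$$}

\pf We have $aE_{tx}=E_{tx}\big(t^df(x)+\sum_{k<d}t^ka_k\big)$ with
$a_k\in W$. It therefore suffices to show that
\begin{equation}\label{eq4}
Q(E_{tx}u,E_{tx}\Psi)=O(t^{-m})\quad(u\in W\Psi),\qquad
t^mQ(E_{tx}\Psi,E_{tx}\Psi)\to c>0 .
\end{equation}

We use Wigner functions on the phase space $V$ (see \cite{Fo}). The Wigner
function of $u\in W\Psi$ is a polynomial times a Gaussian. The operators
$E_y$ translate it, and $G$ acts on it by linear substitution. Moyal's
identity expresses $|\langle u,v\rangle|^2$ as a constant times the integral
of the product of the two Wigner functions. Hence, for some
$\varepsilon>0$,
$$
|\langle gE_{tx}u,E_{tx}\Psi\rangle|^2\le
C\int_Ve^{-\varepsilon|g^{-1}y-tx|^2-\varepsilon|y-tx|^2}\,dy .
$$
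Put
$$
D(g)=\min_{y\in V}\big(|g^{-1}y-x|^2+|y-x|^2\big).
$$
After completing the square, the integral equals $e^{-\varepsilon t^2D(g)}$
times its value at $t=0$. The weights of $V$ are $\pm w_j$, so this value is
a multiple of
$$
\prod_j(1+e^{2w_j(\xi)})^{-1}(1+e^{-2w_j(\xi)})^{-1}\le\varphi(g)^2 .
$$
We conclude that
\begin{equation}\label{eq5}
|\langle gE_{tx}u,E_{tx}\Psi\rangle|\le
C\,\varphi(g)\,e^{-\varepsilon t^2D(g)/2}.
\end{equation}

Let $\Gamma$ be the stabilizer of $x$. It is finite, and it lies in $K$ by
the Kempf--Ness theorem. Suppose that $D(g_k)\to0$. Then there are points
$y_k\to x$ with $g_k^{-1}y_k\to x$. The action on the open set of stable
points is proper \cite{MFK}, so a subsequence of $g_k$ converges to an
element of $\Gamma$. Thus $D$ is bounded below by a positive constant
outside any neighbourhood of $\Gamma$. Near $\Gamma$ we have
$$
D(g)\ge c_1|gx-x|^2\ge c_2\,{\rm dist}(g,\Gamma)^2,
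$$
because the orbit map is an immersion. Since $\varphi$ is bounded and
integrable, (\ref{eq5}) gives the first assertion of (\ref{eq4}). It also
shows that only a small neighbourhood of $\Gamma$ contributes to the limit
in the second assertion.

For $u=\Psi$ the integrand is right $\Gamma$-invariant, so we may work near
$1$. We have
$$
E_{tx}^{-1}\,g\,E_{tx}=e^{-it^2{\rm Im}\,\omega(x,gx)}E_{t(gx-x)}\,g .
$$
Substitute $g=e^{\xi/t}$, $\xi\in\g$. Now $\omega(x,\xi x)=0$ because
$\mu(x)=0$, and $\omega(x,\xi^2x)=-\omega(\xi x,\xi x)=0$. So the phase
tends to $1$, and the integrand tends to
$\langle E_{\xi x}\Psi,\Psi\rangle$, a positive Gaussian in $\xi$. By
(\ref{eq5}) and dominated convergence,
$$
t^mQ(E_{tx}\Psi,E_{tx}\Psi)\longrightarrow
|\Gamma|\int_\g\langle E_{\xi x}\Psi,\Psi\rangle\,d\xi>0 .
$$
This proves (\ref{eq4}).\qed

\pf[Proof of Theorem \ref{ssec2.1}.] Let $a\in I$. For $b\in W$, let
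$b^K\in W^G$ be its average over $K$. Then $ab^K\in I$, and so
$$
Q(ab\Psi,v)=Q(ab^K\Psi,v)=0\qquad(v\in\Sc).
$$
By density and continuity, $Q(au,v)=0$ for all $u,v\in\Sc$. By the
Key-lemma, the symbol of $a$ vanishes on every stable orbit in
$\mu^{-1}(0)$. By (b), it belongs to $(\mu)^G$. This proves (\ref{eq3}) and
the theorem.\qed

\subsection{}\label{ssec2.4}

We now prove Theorem 1. Let $X_\alpha$ be the quiver variety of dimension
vector $\alpha$, and let
$$
(\beta,\gamma)=2\sum_i\beta_i\gamma_i-\sum_{i\to j}
(\beta_i\gamma_j+\beta_j\gamma_i)
$$
be the symmetric form of the quiver. Let $\Sigma$ be the set of dimension
vectors of simple modules over the preprojective algebra. We use three
results of Crawley-Boevey.
\begin{itemize}
\item[C1)] For $\sigma\in\Sigma$, the scheme $\mu^{-1}(0)$ is reduced and
irreducible, and its general point is a simple module \cite[Theorem
1.2]{CB1}.
\item[C2)] If $\sigma\in\Sigma$ is a sum of two nonzero dimension vectors
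$\beta$ and $\gamma$, then $(\beta,\gamma)\le-2$ \cite[Theorem 5.6]{CB1}.
\item[C3)] For every $\alpha$, direct sum of modules gives an isomorphism
$\prod_kS^{m_k}X_{\sigma_k}\cong X_\alpha$ for suitable
$\sigma_k\in\Sigma$ and $m_k\ge1$ \cite[Theorem 1.1]{CB2}.
\end{itemize}

Let $\sigma\in\Sigma$. Take $G=\big(\prod_i{\rm GL}_{\sigma_i}\big)/\Cb^*$,
and let $N$ be the space of representations of the quiver. Simple modules
are stable, so C1) gives condition (b).

To check (a), let $\xi=(\xi_{ip})$ be real, diagonal and not scalar. Let
$\beta(t)$ be the dimension vector with $\beta(t)_i=\#\{p\mid\xi_{ip}>t\}$.
The number $|x-y|$ is the length of the set of $t$ separating $x$ from $y$.
Therefore
$$
\sum_{i\to j}\sum_{p,q}|\xi_{ip}-\xi_{jq}|-\sum_i\sum_{p,q}
|\xi_{ip}-\xi_{iq}|=-\int_\Rb\big(\beta(t),\sigma-\beta(t)\big)\,dt .
$$
By C2), the right side is at least $2(\max\xi-\min\xi)>0$. So Theorem
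\ref{ssec2.1} applies to $X_\sigma$.

The isomorphism in C3) is graded. It is Poisson, since it is induced by
restricting invariant functions to the fixed subspace of a torus in
$\prod_i{\rm GL}_{\alpha_i}$. Take the tensor product of the data
$(A,T,\rho,\tau)$ of the factors $X_{\sigma_k}$, and pass to the invariants
of the permutation groups $S_{m_k}$. The form $T(a\rho(b))$ remains positive
definite, and $T$ remains $\tau$-invariant. The lemma of Section \ref{sec1}
completes the proof of Theorem 1.\qed

\section{Traces from compact real cycles}\label{sec3}

\subsection{}\label{ssec3.1}

A {\it family} of quantizations of $X$ is a $\Cb[\hbar]$-algebra $B$,
filtered by $\Cb[\hbar]$-submodules $F_d$, with the following properties:
$\gr B=\Oc[\hbar]$; $[F_m,F_n]\subset\hbar F_{m+n-2}$; and
$\hbar^{-1}[\ ,\ ]$ induces the bracket of $\Oc$. We also require a filtered
$\Cb[\hbar]$-linear involution $s$ lifting $(-1)^d$. For $c\ne0$, the
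algebra $B/(\hbar-c)$ is a filtered quantization of $X$, after rescaling the
identification with $\Oc$. The variety $M=\Spec(B/\hbar B)$ is a Poisson
deformation of $X$.

\st{Theorem.} {\it Assume that $\Oc$ is a domain and that $M$ is smooth and
symplectic. Let $\rho$ be a filtered antilinear automorphism of $B$ with
$\rho(\hbar)=\hbar$ and $\rho^2=s$. Suppose that the fixed set of $\rho$ in
$M$ has a compact connected component $Z$ such that, for every $z\in Z$, the
Hermitian form
$$
h_z(u,v)=\{u,\rho v\}(z)
$$
on the $s$-odd part of $T_z^*M$ is definite. Then $B/(\hbar-c)$ has a
nondegenerate twisted trace for all but countably many $c$.

Suppose in addition that $\tau$ is a filtered $\Cb[\hbar]$-linear
anti-automorphism of $B$ with $\tau^2=s$ and $\tau(Z)=Z$. Then the trace can
be chosen $\tau$-invariant.}

\medskip

Let $\hat B$ be the $\hbar$-adic completion of $B$. We need one result of
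Dolgushev and Etingof \cite{DE}, which builds on Fedosov's twisted traces
\cite{Fe}. For an $s$-equivariant formal quantization $\hat B$ of a smooth
affine symplectic variety $M$, the $s$-twisted Hochschild homology of
$\hat B[\hbar^{-1}]$ in degree zero is
$\bigoplus_jH^{\dim M_j}(M_j,\Cb((\hbar)))$, where the $M_j$ are the
components of $M^s$. In other words, the twisted traces
$\hat B\to\Cb[[\hbar]]$ form a free module $\mathcal T$ of rank
$\sum_j\dim H^{\dim M_j}(M_j,\Cb)$.

\pf[Proof of the theorem.] {\it Step 1: the trace.} The set $Z$ lies in a
component $M_0$ of $M^s$, on which $\rho$ is an antiholomorphic involution.
So $Z$ is a totally real submanifold of maximal dimension, and it is Zariski
dense in $M_0$. The symplectic form of $M_0$ restricts to a real symplectic
form on $Z$. Integration over $Z$ against the Liouville measure is therefore
a Poisson trace on $\Cb[M^s]$. We denote it by $\int_Z$.

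The reduction modulo $\hbar$ of an element of $\mathcal T$ kills all
functions $b(a-s(a))$, and it kills brackets of even functions. So it is a
Poisson trace on $\Cb[M^s]$. The space of Poisson traces on a smooth affine
symplectic variety is dual to its de Rham cohomology in the degree equal to
its dimension. Thus the injective map from $\mathcal T/\hbar\mathcal T$ to
Poisson traces on $M^s$ is bijective, by a count of dimensions. Choose
$T\in\mathcal T$ with reduction $\int_Z$.

If $\tau$ is given, it induces an anti-symplectic diffeomorphism of $Z$, and
so preserves $\int_Z$. In that case we replace $T$ by
$\frac12(T+T\circ\tau)$, which is a $\tau$-invariant twisted trace with the
same reduction.

\medskip\noindent
{\it Step 2: a Wick formula.} Let $u_1,\dots,u_j\in\hat B$ be odd and
$b\in\hat B$ even. If $j$ is odd, then $T(u_1\cdots u_jb)=0$, since
$T\circ s=T$. If $j=2k$, we claim that
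\begin{equation}\label{eq6}
T(u_1\cdots u_{2k}\,b)\equiv\Big(\frac\hbar2\Big)^k\int_Z
b\sum_{\rm pairings}\ \prod_{\text{pairs }p<q}\{u_p,u_q\}
\pmod{\hbar^{k+1}} .
\end{equation}
Put $w=u_2\cdots u_jb$. The trace property gives $2T(u_1w)=T([u_1,w])$.
Here $[u_1,u_q]$ is $\hbar$ times an even element, and $[u_1,b]$ is $\hbar$
times an odd element. Let $v_j$ be the least $\hbar$-adic order of $T$ on
products with $j$ odd factors and any number of even factors. We obtain
$v_j\ge1+\min(v_{j-2},v_j)$, whence $v_{2k}\ge k$. Moving an even factor to
the right costs a further power of $\hbar$. The same identity now gives
(\ref{eq6}) by induction on $k$.

Let $\hat B^-$ be the space of odd elements, and put
$$
\Jc_k=\sum_{2i+j\ge k}\hbar^i(\hat B^-)^j\hat B .
$$
This is a multiplicative filtration by two-sided ideals, stable under $\rho$
and $\tau$. By (\ref{eq6}),
$T(\Jc_k)\subset\hbar^{\lceil k/2\rceil}\Cb[[\hbar]]$.

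In the associated graded algebra, the part of degree $0$ is $\Cb[M^s]$, and
it is central. The part of degree $1$ is the conormal module $E$ of $M^s$,
and $[u,v]=\hbar\{u,v\}$ for $u,v\in E$. These two parts and $\hbar$
generate the algebra. It is therefore a quotient of
$$
\Wc=\bigoplus_{i,j}\hbar^iS^jE
$$
with the fibrewise Moyal product, where $\hbar^iS^jE$ has degree $2i+j$. The
sum over pairings in (\ref{eq6}) is the one which computes the $S^0E$
component of a Moyal product. So if $a\in\Jc_{2k}$ is represented by
$\alpha\in\Wc$, then $T(a)$ is congruent modulo $\hbar^{k+1}$ to the
integral over $Z$ of the $S^0E$ component of $\alpha$.

\medskip\noindent
{\it Step 3: anisotropy.} The trace extends to
$C=\varprojlim\hat B/\Jc_k$. The idempotent of $\Cb[M^s]$ supported on $M_0$
lifts to an idempotent $\epsilon\in C$. It is central: on each
$\hat B/\Jc_k$ the operator $\ad\epsilon$ takes values in multiples of
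$\hbar$, hence is nilpotent, while $(\ad\epsilon)^3=\ad\epsilon$. So the
lift is unique, and it is fixed by $s$, $\rho$ and $\tau$. Replace $T(a)$ by
$T(\epsilon a)$. This changes none of the properties established so far.

Let $a\in\hat B$ be nonzero modulo $\hbar$. Then $\epsilon a\ne0$ in $C$,
because a nonzero function on the irreducible variety $M$ cannot vanish to
infinite order along $M_0$. Let $k$ be the filtration degree of
$\epsilon a$. Represent its leading term by
$$
\alpha=\sum_{2i+j=k}\hbar^i\alpha_j,
$$
where $\alpha_j$ is a section of $S^jE$ over $M_0$, and not all $\alpha_j$
are zero.

At $z\in Z$, the $S^0E$ component of the Moyal product $\alpha*\rho(\alpha)$
is
$$
\hbar^k\sum_j2^{-j}\,h_z^{(j)}(\alpha_j,\alpha_j).
$$
Here $h^{(j)}_z(u_1\cdots u_j,v_1\cdots v_j)$ is the permanent of the matrix
$h_z(u_p,v_q)$. If $h_z$ is definite of sign $\pm$, then $h_z^{(j)}$ is
definite of sign $(\pm1)^j=(\pm1)^k$. The sign is constant on the connected
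set $Z$. Since $Z$ is Zariski dense in $M_0$, some $\alpha_j$ does not
vanish identically on it. By Step 2,
$$
T(a\rho(a))=c_a\hbar^k+O(\hbar^{k+1}),\qquad c_a\neq0 .
$$
The module $F_d\otimes_{\Cb[\hbar]}\Cb[[\hbar]]$ is free of finite rank and
$\rho$-stable. It follows that the Gram determinant of $T(ab)$ on it is
nonzero, for every $d$.

\medskip\noindent
{\it Step 4: specialization.} Choose a $\Cb[\hbar]$-basis $(b_l)$ of $B$
adapted to the filtration. The structure constants of $B$ and the matrices
of $s$ and $\tau$ lie in $k_0[\hbar]$ for some countable subfield
$k_0\subset\Cb$. Let $c$ be transcendental over $k_0$. The field
$\Cb((\hbar))$ has the cardinality of the continuum. So the embedding
$k_0(\hbar)\to\Cb$ which fixes $k_0$ and sends $\hbar$ to $c$ extends to a
field embedding $\iota:\Cb((\hbar))\to\Cb$.

Define a linear form on $B/(\hbar-c)$ by $b_l\mapsto\iota(T(b_l))$. The
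trace property and $\tau$-invariance are linear equations over
$k_0[\hbar]$, so this form satisfies them. Its Gram determinants are the
images under $\iota$ of nonzero elements.\qed

\subsection{Hyperk\"ahler quotients}\label{ssec3.2}

The cycle $Z$ has a natural source in hyperk\"ahler geometry. It is the
minimum of the moment map of the rotating circle action, as in Hitchin's
work on Higgs bundles \cite{Hi}. In the next statement $V$ need not be of
cotangent type, and no convergence condition is required.

\st{Corollary.} {\it Let $V$ be a symplectic representation of a connected
reductive group $G$, with flat moment map $\mu$, such that
$\Oc=\Cb[V]^G/(\mu)^G$ is a domain. Suppose that $G$ acts freely on
$\mu^{-1}(\lambda)$ for some $\lambda\in(\g^*)^G$ which is real on the Lie
algebra of $K$. Then $X$ carries a nondegenerate short star-product.}

\pf Choose a $K$-invariant Hermitian norm on $V$ and a compatible
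quaternionic structure $j$. Thus $j$ is antilinear, commutes with $K$, and
satisfies $j^2=-1$ and $\omega(x,jx)=|x|^2$. Let $W_\hbar$ be the Weyl
algebra over $\Cb[\hbar]$. By flatness of $\mu$,
$$
B=\big(W_\hbar/W_\hbar(\hat\mu-\lambda)\big)^G
$$
is a family, with $M=\mu^{-1}(\lambda)/G$ smooth and symplectic. The formula
$\rho(f)=\overline{f\circ j}$ on generators defines an antilinear
automorphism of $W_\hbar$. It fixes $\hat\mu_\xi$ for $\xi$ in the Lie
algebra of $K$, so it descends to $B$.

The variety $M$ is a hyperk\"ahler quotient of $V$ by $K$ \cite{HKLR}. The
circle $e^{\theta j}$ preserves ${\rm Re}\,\mu$ and rotates the other two
real moment maps, whose level is zero. So it acts on $M$, preserving the
complex structure $J$ induced by $j$. Its moment map $\frac12|x|^2$ is
proper, and $\rho$ acts as a quarter turn.

Let $Z$ be a component of the set where this moment map is minimal. It is
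compact. The weights of the circle on $(T_zM,J)$, $z\in Z$, are
nonnegative. The $J$-holomorphic symplectic form has weight $2$, so the
weights lie in $\{0,1,2\}$. The quarter turn acts on these three weight
spaces by $1$, $\pm J$ and $-1$. Hence $Z$ is a component of the fixed set
of $\rho$, and the $s$-odd part of $T_zM$ is the weight $1$ space. On that
space $\omega(v,\rho v)=\pm\omega(v,Jv)=\pm|v|^2$, so the dual form $h_z$ is
definite. Apply Theorem \ref{ssec3.1} and the lemma of Section
\ref{sec1}.\qed

\subsection{Slodowy slices}\label{ssec3.3}

We prove Theorem 2. Let $\g$ be semisimple, with adjoint group $G$ and
Killing form $(\ ,\ )$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple,
$\g=\bigoplus\g_j$ the grading by $\ad h$, and $S=e+\g^f$.

\medskip\noindent
{\it The family.} Let $U_\hbar$ be the enveloping algebra with relations
$xy-yx=\hbar[x,y]$, graded by $\deg\g_j=j+2$ and $\deg\hbar=2$. Let
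$\mk_\chi$ be the span of the elements $x-(e,x)$ with $x\in\g_{\le-2}$. Put
$$
R=(U_\hbar/U_\hbar\mk_\chi)^{\g_{\le-1}} .
$$
By Gan and Ginzburg \cite{GG}, $R$ is the Rees algebra of the finite
W-algebra, and $R/\hbar R=\Cb[S]$. The slice $S$ is transversal to every
orbit that it meets. Its symplectic leaves are the components of its
intersections with orbits, with the restricted Kirillov--Kostant form. We
filter $R$ by $F_d=\Cb[\hbar]R_{\le d}$.

Choose a compact conjugation $\theta$ of $\g$ with $\theta e=-f$ and
$\theta h=-h$. Let $p_1,\dots,p_r$ be homogeneous generators of $\Cb[\g]^G$
which are real on the compact form. Their restrictions to $S$ form a regular
sequence, and $\Cb[S\cap\Nc]$ is a domain \cite{Pr}. Their symmetrizations
$\sym p_i$ are central in $U_\hbar$. For a regular semisimple $\lambda$ in
the compact form, the algebra
$$
B=R/(\sym p_i-p_i(\lambda))_{i=1,\dots,r}
$$
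is thus a family of quantizations of $S\cap\Nc$. The variety
$M=S\cap G\lambda$ is smooth and symplectic.

\medskip\noindent
{\it The conjugation.} Put
$$
x_0=e-f,\qquad w=\exp\big(\tfrac\pi2\ad x_0\big),\qquad\kappa=w\theta .
$$
The map $\theta$ fixes $x_0$ and commutes with $w$. The antilinear
automorphism $\kappa$ fixes $e$, $h$ and $f$, and
$\kappa^2=w^2=(-1)^{\ad h}$. It preserves $\mk_\chi$ and fixes the elements
$\sym p_i$. So it induces an automorphism $\rho$ of $B$ with $\rho^2=s$. On
$M$ this automorphism acts by $\kappa^{\pm1}$.

\medskip\noindent
{\it The cycle.} The fixed set $\g_\Rb$ of $\kappa$ is a real form of
$\g_{\rm ev}=\bigoplus\g_{2j}$. The element $x_0$ is conjugate to $ih$
within the $\mathfrak{sl}_2$-subalgebra. So its centralizer $\lk$ is a Levi
subalgebra of $\g$, contained in $\g_{\rm ev}$, and
$\dim\lk=\dim\g_0=\dim\g^f_{\rm ev}$. On $\lk$ we have $\kappa=\theta$.
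Hence $\lk_c=\lk\cap\g_\Rb$ is a compact form of $\lk$. Let $L_c$ be the
corresponding connected group.

The point $x_0$ lies in $S_\Rb=S\cap\g_\Rb$. By transversality and the count
of dimensions, both $S_\Rb$ and $x_0+\lk_c$ are slices, of complementary
dimension, to the orbit of $x_0$ in $\g_\Rb$. The inverse function theorem
gives a local diffeomorphism $\phi:(\lk_c,0)\to(S_\Rb,x_0)$ such that
$\phi(y)$ is conjugate to $x_0+y$.

Take a small $y_0\in\lk_c$ which is regular in $\lk$, and put
$\lambda=x_0+y_0$. This element is regular in $\g$. For small $y\in\lk_c$,
the element $x_0+y$ is conjugate to $\lambda$ if and only if
$y\in L_c\,y_0$. Indeed, a Weyl group element relating two points close to
$x_0$ must fix $x_0$. Thus
$$
Z=\phi(L_c\,y_0)
$$
is the set of all $\rho$-fixed points of $M$ in a fixed neighbourhood of
$x_0$. It is a compact connected component of the fixed set.

\medskip\noindent
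{\it Definiteness.} At every point of $S_\Rb$, the odd part of the tangent
space of $S$ is $\g^f_{\rm odd}$. At the points of $Z$ it is also the odd
part of the tangent space of $M$, since the $p_i$ are $s$-invariant. The
form $h_z$ is therefore defined by the Poisson tensor of $S$, and it depends
continuously on $z\in S_\Rb$. As $y_0$ is small, it suffices to check that
it is definite at $x_0$.

The operator $\ad x_0$ has eigenvalues $ik$ on $\g_{\rm odd}$, with $k$ odd.
So $\g^f_{\rm odd}$ is tangent to the leaf through $x_0$, and the symplectic
form on it is $\omega(u,v)=\pm(u,(\ad x_0)^{-1}v)$. For odd $k$ we have
$$
\frac{e^{i\pi k/2}}{ik}=\frac{\sin(\pi k/2)}k
=\frac12\int_{-\pi/2}^{\pi/2}e^{ikt}\,dt .
$$
With the positive Hermitian product $\langle u,v\rangle=-(u,\theta v)$, this
gives
$$
\omega(u,\kappa u)=\mp\big\langle u,(\ad x_0)^{-1}wu\big\rangle
=\mp\frac12\int_{-\pi/2}^{\pi/2}\big\langle u,e^{t\ad x_0}u\big\rangle\,dt .
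$$
Write $u=\sum u_n$ with $u_n\in\g^f\cap\g_{-n}$. The $u_n$ are lowest weight
vectors in mutually orthogonal isotypic components, and so
$$
\big\langle u,e^{t\ad x_0}u\big\rangle=\sum_n|u_n|^2\cos^nt .
$$
The integral is positive for $u\neq0$. Hence $\omega(u,\kappa v)$ is
definite, and so is the dual form $h_{x_0}$. Theorem \ref{ssec3.1} now
applies to $B$.

\medskip\noindent
{\it Generic central characters.} The algebra $B/(\hbar-c)$ is the quotient
of the W-algebra by the central character with coordinates
$c^{-\deg p_i}p_i(\lambda)$. The W-algebra, its filtration, $s$ and the
central elements $\sym p_i$ are defined over a countable field $k_1$. As
$y_0$ varies, the vector $(p_i(\lambda))$ covers an open subset of $\Rb^r$.
We may therefore choose $y_0$, and then $c$, so that these coordinates are
algebraically independent over $k_1$.

Any two central characters with this property are conjugate under
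${\rm Aut}(\Cb/k_1)$. So all of them admit a nondegenerate twisted trace.
The remaining characters lie in a countable union of hypersurfaces. This
proves the second assertion of Theorem 2.

\medskip\noindent
{\it Evenness.} The formula $\tau_U(x)=i^{j+2}x$, $x\in\g_j$, defines a
$\Cb[\hbar]$-linear anti-automorphism of $U_\hbar$ with $\tau_U^2=s$. To
transfer it to $R$, choose a Lagrangian subspace $\ell\subset\g_{-1}$, and
put $\mk'_\chi=\ell\oplus\mk_\chi$. This space is stable under $\tau_U$. By
\cite{GG}, $R$ is identified with ${\rm End}(Q)^{\rm op}$, where
$Q=U_\hbar/U_\hbar\mk'_\chi$. The identification respects the grading and
the centre.

The Lie algebra $\ell\oplus\g_{\le-2}$ is nilpotent, hence unimodular. Its
Koszul resolution shows that ${\rm Ext}^\bullet_{U_\hbar}(Q,U_\hbar)$ is
concentrated in the top degree, where it equals the right module
$Q'=U_\hbar/\mk'_\chi U_\hbar$. Duality thus gives a graded algebra
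isomorphism $a\mapsto a'$ from $R$ to ${\rm End}(Q')$. It is the identity on
the centre. It is also the identity modulo $\hbar$, where $U_\hbar$ is
commutative. Put $\tau(a)=\tau_U(a')$. This is an anti-automorphism of $R$,
and $\tau^2=s$ by biduality. It acts on $\Cb[S]_d$ by $i^d$, and
$\tau(\sym p_i)=(-1)^{\deg p_i}\sym p_i$.

On $S$ the map $\tau$ acts by $-\eta$, where $\eta=i^{-\ad h}\in G$. The
automorphism $\eta$ preserves $\g_\Rb$ and sends $x_0$ to $-x_0$, so it
preserves $\lk_c$. Now take for $y_0$ a small regular element of a principal
subalgebra $\mathfrak{su}(2)\subset[\lk_c,\lk_c]$, or $y_0=0$ if $\lk$ is
abelian. The orbit $L_c\,y_0$ is stable under $-1$ and under all
automorphisms of $\lk_c$. Hence $-\eta\lambda=x_0-\eta y_0$ is conjugate to
$\lambda$.

It follows that $p_i(\lambda)=0$ whenever $\deg p_i$ is odd, so $\tau$
descends to $B$. On $M$ the map $\tau$ preserves the set of $\rho$-fixed
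points close to $x_0$, and so $\tau(Z)=Z$. Theorem \ref{ssec3.1} gives a
$\tau$-invariant nondegenerate twisted trace on a filtered quantization of
$S\cap\Nc$. By the lemma of Section \ref{sec1}, it defines an even
nondegenerate short star-product. This completes the proof of
Theorem~2.\qed

\end{document}
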